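\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Pichat}{\widehat{\mathrm{Pic}}_{\bbA}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
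\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\deghat}{\widehat{\mathrm{deg}}}

\title{Zero-dimensional Shimura varieties and modularity in the adelic Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sankaran's arithmetic Siegel--Weil formula computes the degrees of special cycles on a zero-dimensional Shimura variety. We study the classes of these cycles in the adelic Picard group, over any totally real field $F\neq\bbQ$. Their generating series is in general not modular, but it becomes modular, torsion included, after multiplication by explicit theta series. We determine, up to integer multiples, exactly which Hilbert modular forms of parallel weight have this property. We also extend the degree formula to the constant term and to arbitrary Schwartz functions.
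\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a CM field with maximal totally real subfield $F$. Starting from an incoherent Hermitian line $\calV$, a lattice in $\calV$, and a family of local systems on a zero-dimensional Shimura variety $\calM$ over $E$, Sankaran \cite{San} constructs special cycles $\widehat Z(\alpha,y)$ in the group $\Pichat(\calM)$ of adelic line bundles. His main theorem is the identity
\begin{equation}\label{eq:degree}
\deghat \widehat Z(\alpha,y)\,q^{\alpha}=-\#\calM(\bbC)\cdot E'_{\alpha}(\tau,0,\Phi^*)
\end{equation}
for $\alpha\in F^\times$, where $y=\mathrm{Im}\,\tau$ and $E(\tau,s,\Phi^*)$ is an Eisenstein series of parallel weight one. It gives a common framework for results of \cite{KRY,How,HY,AGHMP}.

The degree retains little of a class in $\Pichat(\calM)$. For instance, it does not distinguish a cycle from its Galois conjugates. In this paper we decide whether the series
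\[
\widehat Z(\tau)=\sum_{\alpha\in F}\widehat Z(\alpha,y)\,q^\alpha
\]
is modular \emph{before} taking degrees. Here ``modular'' means that, after each coefficient is changed by a principal divisor, the Green functions at every place assemble into a smooth Hilbert modular form (Definition \ref{def:modular}).

For $F=\bbQ$ the question goes back to Kudla, Rapoport and Yang \cite{KRY}. The weight one harmonic Maass forms of Duke--Li \cite{DL} and Ehlen \cite{Eh} answer it positively in their setting, up to torsion and poles at the cusps. Those works depend on modular forms with poles at the cusps, which Koecher's principle rules out over other fields. \emph{We assume throughout that $F\ne\bbQ$.} The earlier results known to us in this case concern degrees, or norms of CM values as in \cite{BY}.

Our data, described precisely in Section \ref{sec:data}, are the following:
\begin{itemize}
\item an incoherent Hermitian line $\calV$, positive definite at infinity, and any integer-valued Schwartz function $\varphi$ on $\calV_f$;
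\item the Shimura variety $\calM=\Spec L$, where $L$ is a sufficiently large ring class field of $E$;
\item for each geometric point $\iota$ of $\calM$ at a non-split place, a global Hermitian line $V_\iota$.
\end{itemize}
The axioms of \cite{San} impose no relation between the lines at different places. This does not affect degrees, but it does affect classes. We therefore use the lines that geometry provides: $\calV$ determines a Shimura curve, and $V_\iota$ comes from its uniformization at a CM point.

For an archimedean point $\iota$, let $\theta_\iota$ be the weight one theta series of $(V_\iota,\varphi)$; see \eqref{eq:theta}. Let $w_L$ be the number of roots of unity in $L$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item Let $\vartheta$ be an admissible theta series (Definition \ref{def:adm}). Then $w_L\,\vartheta\cdot\widehat Z$ is modular of weight two in $\Pichat(\calM)$.
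\item Let $g\neq0$ be a holomorphic Hilbert modular form of parallel weight $k\geq1$ with integer coefficients. Some non-zero integer multiple of $g\cdot\widehat Z$ is modular of weight $k+1$ if and only if the products $g\theta_\iota$ vanish at all cusps.
\item Some non-zero integer multiple of $\widehat Z$ is modular of weight one if and only if every $\theta_\iota$ is zero.
\end{enumerate}
\end{theorem}

The admissible theta series have weight one and no common zero, and some have leading coefficient $1$. Thus part (i) also carries information about the ideal class group of $L$. By (ii), every cusp form makes $\widehat Z$ modular up to a multiple. By (iii), the series $\widehat Z$ itself is never modular when $\varphi$ is the characteristic function of a lattice, in contrast to the case $F=\bbQ$.

Taking degrees in (i) supplies the coefficient missing from \eqref{eq:degree}.

\begin{theorem}\label{thm:degree}
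The identity \eqref{eq:degree} holds for every $\varphi$ and every $\alpha\in F$, including $\alpha=0$.
\end{theorem}

We do not claim that the factor $w_L$ is optimal, and we do not determine the smallest multiples in (ii) and (iii).

The proof compares $\vartheta\widehat Z$, one place of $L$ at a time, with a series of local N\'eron symbols on the Shimura curve. Linear relations among Hecke correspondences then produce the required elements of $L^\times$. The local computations follow Gross--Zagier \cite{GZ} and Yuan--Zhang--Zhang \cite{YZZ}, from whom we also take the use of degenerate Schwartz functions. The archimedean step is a form of the comparison of Green functions in \cite{ES}, and division by theta series is modelled on Borcherds' embedding trick \cite{Bor}. For $\alpha\neq0$, our proof of Theorem \ref{thm:degree} is Sankaran's. Determining a constant term by modularity is an idea used in \cite{YZ}, where the height of a CM point of maximal order is computed.

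\section{Preliminaries}

\subsection{Adelic line bundles and generating series}

For a place $v$ of $E$, let $\bbC_v$ be the completed algebraic closure of $E_v$. Its absolute value extends the normalized one on $E_v$, so at infinity it is the square of the usual one. We also write $v$ for the place of $F$ below, and $|\cdot|_v$ for the normalized absolute value on $F_v$. If $v$ is finite, $\calO_v$, $\varpi$ and $q_v$ denote the integers, a uniformizer and the residue cardinality of $F_v$. Put $\Nm=N_{E/F}$.

Let $L/E$ be finite and $\calM=\Spec L$. A point $\iota\in\calM(\bbC_v)$ gives an absolute value $|\cdot|_\iota$ on $L$. Describing adelic line bundles by Green functions as in \cite[\S2.1]{San}, we have
\[
\Pichat(\calM)=\Big(\bigoplus_v\bigoplus_{\iota\in\calM(\bbC_v)}\bbR\Big)\Big/\big\{(\log|u|_\iota)_\iota : u\in L^\times\big\},
\]
and $\deghat$ is the sum of the coordinates.

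Let $d=[F:\bbQ]$, and put $q^\alpha=e^{2\pi i\,\mathrm{tr}(\alpha\tau)}$ for $\tau\in\bbH^d$. A \emph{$q$-series} is a formal sum $\sum c_\alpha q^\alpha$ with constant coefficients, whose exponents lie in a lattice of $F$ and are zero or totally positive. A function on $\bbH^d$ \emph{has weight $k$ and level $N$} if it is smooth and transforms with parallel weight $k$ under $\Gamma(N)\subset\SL_2(\calO_F)$. The holomorphic ones form a finite-dimensional space $M_k(N)$. Its elements are $q$-series by Koecher's principle, and it has a basis with integer coefficients \cite{Sh,Ra}.

\begin{definition}\label{def:modular}
A family $(Z_\iota)$ of Fourier series on $\bbH^d$ is \emph{modular of weight $k$} in $\Pichat(\calM)$ if there is a $q$-series $u=\sum u_\alpha q^\alpha$ with $u_\alpha\in L^\times$ such that the series
\[
Z_\iota+\log|u|_\iota:=Z_\iota+\sum_\alpha\log|u_\alpha|_\iota\,q^\alpha
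\]
converge to functions of weight $k$ and a common level, almost all of which are zero.
\end{definition}

\subsection{Shimura curves}

Let $\calV$ be an incoherent Hermitian line over $\bbA_E$, positive definite at infinity, and put $Q(x)=\frac12\langle x,x\rangle$. For non-split $v$, let $\calV'_v$ be the space $\calV_v$ with its form multiplied by a non-norm $\varsigma_v$. As in \cite{San}, we take $\varsigma_v$ to be $-1$, a uniformizer or a unit, according as $v$ is infinite, inert or ramified. Define a quaternion algebra over $\bbA_F$ by
\[
\bbB=\bbA_E\oplus\calV,\qquad xa=\bar ax,\qquad x^2=-Q(x)\qquad(a\in\bbA_E,\ x\in\calV).
\]
Its reduced norm is $\nr(a+x)=\Nm(a)+Q(x)$. A superscript $1$ denotes elements of norm one, a superscript $v$ omits the place $v$, and $\bbB_f(m)$ denotes the set of elements of $\bbB_f$ of norm $m$.

The algebra $\bbB$ is totally definite and incoherent. It therefore defines a tower $X=\varprojlim X_U$ of projective curves over $F$, with a right action of $\bbB_f^\times$ \cite[\S3.1]{YZZ}. The closure of $F^\times$ acts trivially. Elements whose norm is a totally positive element of $F$ preserve each geometric component. The transition maps are \'etale for small $U$, so we may speak of tangent vectors to $X$.

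There is a point $P\in X(E^\ab)$ fixed by $E^\times$. It satisfies $\sigma P=Pt_\sigma$, where $\sigma\mapsto t_\sigma$ is the suitably normalized reciprocity isomorphism $\Gal(E^\ab/E)\simeq\bbA_{E,f}^\times/\overline{E^\times}$. The group $E^\times$ acts on the tangent line at $P$ by $a\mapsto\bar a/a$ or by its inverse. Translating $P$ by an invertible element of $\calV_f$ exchanges the two cases, and we choose $P$ so that the first holds.

\section{Description of the data}\label{sec:data}

\subsection{The zero-dimensional Shimura variety}

Let $\varphi$ be an integer-valued Schwartz function on $\calV_f$. All our constructions are linear in $\varphi$. We describe them for $\varphi=\otimes\varphi_v\ne0$; in general, auxiliary choices are made simultaneously for the factorizable summands.

Fix an open subgroup $K\subset\bbA_{E,f}^\times$ which contains $\bbA_{F,f}^\times$, fixes each $\varphi_v$ under conjugation, and is small enough that $K\cap E^\times=F^\times$. Let $L$ be its class field. Then $\calM=\Spec L$ is a Shimura variety for the torus $\Res_{E/\bbQ}\mathbb G_m/\Res_{F/\bbQ}\mathbb G_m$.

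Since $\Gal(E^\ab/L)=K/\overline{F^\times}$, Hilbert's Theorem 90 gives a tangent vector $e\neq0$ at $P$, defined over $E^\ab$, such that
\begin{equation}\label{eq:e}
\sigma e=e\,t_\sigma\qquad(\sigma\in\Gal(E^\ab/L),\ t_\sigma\in K).
\end{equation}
It is unique up to $L^\times$. We write $\zeta$ for a local parameter at $P$ with $d\zeta(e)=1$.

Call a finite place $v$ of $F$ \emph{good} if:
\begin{itemize}
\item $v$ is unramified over $\bbQ$ and in $E$;
\item $1_{\calO_{E,v}}\otimes\varphi_v$ is the characteristic function of an order $M_2(\calO_v)\subset\bbB_v$;
\item at all places above $v$, the vector $e$ generates the tangent lattice of the smooth model of level $\GL_2(\calO_v)$ \cite{Car}.
\end{itemize}
Almost all places are good. At each split place we fix an identification $\bbB_v=M_2(F_v)$ making $E_v$ diagonal, compatible with the above order if $v$ is good.

\subsection{Local systems}\label{sec:local}

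Let $\iota\colon\overline F\to\bbC_v$ be an embedding over $E$, and let $U=U_vU^v$ with $U^v$ small. We recall three standard descriptions of $X_U(\bbC_v)$ from \cite{Car,Va,HG,Gr1}; see also \cite[Ch.~8]{YZZ}.

\medskip\noindent\textbf{(a) Non-split places.}
There is a quaternion algebra $B=E\oplus V_\iota$ over $F$, with $V_\iota$ isometric to $\calV'_v$ at $v$ and to $\calV$ elsewhere. It comes with an identification $B\otimes\bbA_{F,f}^v=\bbB_f^v$ extending the identity of $E$, and a Hecke-equivariant open embedding
\[
B^\times\backslash\big(\Omega\times\bbB_f^{v,\times}/U^v\big)\hookrightarrow X_U(\bbC_v),\qquad P=[z_0,1].
\]
For infinite $v$ we have $\Omega=\bbC\smallsetminus\bbR$, and the map is bijective. For finite $v$, the curve $\Omega$ is the level $U_v$ member of the Lubin--Tate or Drinfeld tower. This tower has commuting continuous actions of $B_v^\times$ and $\bbB_v^\times$, and $tz_0=z_0t$ for $t\in E_v^\times$. The period map $\pi\colon\Omega\to\mathbb P^1$ is \'etale, $B_v^\times$-equivariant and Hecke invariant, and its non-empty fibres are copies of $\bbB_v^\times/U_v$. The stabilizer of $\pi(z_0)$ in $B_v^\times$ is $E_v^\times$.

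We fix one uniformization for each $v$. Normalizing it at the conjugates of $P$ gives
\begin{equation}\label{eq:equiv}
V_{\iota\sigma}=t_\sigma^{-1}V_\iota t_\sigma=(\bar t_\sigma/t_\sigma)V_\iota\subset\calV_f^v.
\end{equation}
These lines are our local systems. We put
\begin{equation}\label{eq:norm}
\|e\|_\iota=\lim_{x\to0}\frac{|Q(x)|_v}{|\zeta((1+x)z_0)|_\iota},\qquad x\in V_\iota\otimes F_v .
\end{equation}
The limit exists, and for finite $v$ the quotient is constant near $0$. Indeed, in a coordinate on $\mathbb P^1$ placing the fixed points of $E^\times$ at $0$ and $\infty$, the image of $(1+x)z_0$ is a non-zero linear or conjugate-linear function of $x$.

\medskip\noindent\textbf{(b) Good inert places.}
For $U_v=\GL_2(\calO_v)$, the point $z_0$ is the canonical lifting, and we may take $\zeta$ to be an integral coordinate on its residue disc. Normalize $\ord\varpi=1$. A quasi-canonical lifting of level $c\geq1$ in this disc has $\ord\zeta=1/((q_v+1)q_v^{c-1})$. For a unit $a+x$ of the maximal order of $B_v$, we have
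\[
\ord\zeta((a+x)z_0)=\tfrac12(\ord Q(x)+1).
\]
In particular $\|e\|_\iota=q_v$.

\medskip\noindent\textbf{(c) Split places.}
Let $U_v\subset\GL_2(\calO_v)$ be the principal congruence subgroup of level $\varpi^n$, $n\geq0$. Let $\|\cdot\|_\iota$ be the norm on tangent vectors given by the smooth model at level $n=0$. It is invariant under $\bbB_f^{v,\times}$. All Hecke translates of $P$ have ordinary reduction. The points with ordinary reduction form a disjoint union of open discs, each attached to an irreducible (Igusa) component of the special fibre. The group $\bbB_f^{v,1}$ preserves each of these components.

Serre--Tate theory identifies the disc $D$ containing $P$ with a formal $\calO_v$-module of height one and origin $P$, and the map to level zero with $[\varpi^n]$. The Hecke translates of $P$ in $D$ are its torsion points. They are parametrized $\calO_v$-linearly as $P(1+x)$, with $x\in\ell/\varpi^n\calO_v$, where $\ell\simeq F_v$ is one of the two off-diagonal lines in $M_2(F_v)$.

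An element $a\in E^\times$ acts on the universal cover of this formal module by a scalar. Since $P(1+x)a=P(1+(\bar a/a)x)$, our normalization of $P$ shows that $\ell$ is the line on which left multiplication by $a$ is $\iota(a)$.

\subsection{Admissible theta series}

Let $v$ be finite and non-split. Choose $\calO_{E,v}$-lattices $\Lambda_0\subset\Lambda_1$ in $\calV_v$ such that $\varphi_v$ is supported on $\Lambda_1$ and is $\Lambda_0$-periodic. Choose $n\geq1$ with $\varpi^n\Lambda_1\subset\Lambda_0$, and put $J=1+\varpi^n\calO_{E,v}$. Finally, take $r\in F_v^\times$ so large that
\[
r^{-2}\Lambda_1\Lambda_1\subset\varpi^n\calO_{E,v},\qquad 1+r^{-2}Q(\Lambda_1)\subset\Nm J.
\]
Multiplying out shows that $U_v=J+r^{-1}\Lambda_0$ is a group, and that
\begin{equation}\label{eq:cosets}
(r+x)U_v=U_v(r+x)=rJ+x+\Lambda_0\qquad(x\in\Lambda_1).
\end{equation}
The set of norms of each such coset is $r^2\Nm J$.

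\begin{definition}\label{def:adm}
Let $S$ be a finite set of finite places of $F$. Assume that it contains all places that are not good, and all places above two odd primes that split completely in $E$. Let $v_0,v_1$ be two of the latter. An integer-valued Schwartz function $\psi=\otimes\psi_v$ on $\bbA_{E,f}$ is \emph{admissible} if:
\begin{enumerate}[(a)]
\item $\psi_v=1_{\calO_{E,v}}$ for $v\notin S$;
\item $\psi_v=1_{rJ}$, with $r$ and $J$ as above, for non-split $v\in S$;
\item $\psi_{v_0}$ and $\psi_{v_1}$ are odd, and $\psi_{v_0}\otimes\varphi_{v_0}$ is supported on $\bbB_{v_0}^\times$.
\end{enumerate}
We then call the weight one form $\vartheta=\sum_{a\in E}\psi(a)q^{\Nm a}$ an \emph{admissible theta series}.
\end{definition}

\begin{lemma}\label{lem:division}\leavevmode
\begin{enumerate}[(i)]
\item The admissible theta series have no common zero in $\bbH^d$. One of them has the form $q^m+(\text{terms of larger trace})$.
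\item Let $T$ be a $q$-series such that $\vartheta T$ is a modular form of weight $k+1$ for every admissible $\vartheta$. Then $T\in M_k(N)$, where $N$ is a common level of $\vartheta$ and $\vartheta T$ for any one $\vartheta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in E^\times$ which is integral outside $S$, lies in $rJ$ at the non-split places of $S$, and has $|\Nm a|_{v_0}$ larger than all values of $|Q|_{v_0}$ on the support of $\varphi_{v_0}$. At split $v\in S$ take $\psi_v=1_{a+\varpi^j\calO_{E,v}}$, and subtract $1_{-a+\varpi^j\calO_{E,v}}$ if $v=v_0,v_1$. For large $j$ these functions are admissible and uniformly bounded, and are supported on a fixed lattice. Since $S$ contains a third split place, they tend pointwise on $E$ to $1_{\{a\}}$. So $\vartheta\to q^{\Nm a}$, both pointwise and coefficientwise. This proves (i).

In (ii), the quotients $(\vartheta T)/\vartheta$ all define the same meromorphic function, which is holomorphic by (i). It lies in $M_k(N)$, and its expansion is $T$ because $q$-series form an integral domain.
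\end{proof}

\section{Eisenstein series and Green functions}

\subsection{Green functions and special cycles}

Let $v$ be non-split, and let $\alpha\neq0$ be the norm of a vector $x\in\calV'_v$. Following Sankaran at the finite places and Kudla at the infinite ones, put
\[
g_v(\alpha)=\begin{cases}
\displaystyle\log N(\mathfrak p)\int_{t\in E_v^\times,\ |t|\geq1}\varphi_v(tx)\,d^\times t,&v<\infty,\\[2mm]
E_1(4\pi|\alpha|_vy_v),&v\mid\infty.
\end{cases}
\]
Here $\mathfrak p$ is the prime of $E$ above $v$, multiplicative measures give the units volume one, and $E_1(s)=\int_1^\infty e^{-st}\,dt/t$. The archimedean function is scaled to match our absolute values. For finite $v$, the function $g_v(\alpha)+\varphi_v(0)\log|\alpha|_v$ takes a constant value $g_v^0$ for small $\alpha$. For good $v$ we have $g_v(\alpha)=\max(\ord\alpha+1,0)\log q_v$.

For $\iota$ above $v$, define
\[
Z_\iota(\tau)=c_\iota+\sum_{0\neq x\in V_\iota}\varphi^v(x)\,g_v(Q(x))\,q^{Q(x)}.
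\]
The sum is omitted if $v$ splits, and $\varphi^v=\varphi$ if $v$ is infinite. The constant term is
\[
c_\iota=-\varphi(0)\log\|e\|_\iota+
\begin{cases}
-\varphi(0)\big(\gamma_{\mathrm{Euler}}+\log4\pi y_v\big),&v\text{ infinite},\\[1mm]
\varphi^v(0)\,g_v^0,&v\text{ finite and non-split},\\[1mm]
\displaystyle\varphi^v(0)\log q_v\Big(\int_{x\in\ell,\ |x|_v>q_v^{-n}}\varphi_v(x)\,d^\times x-n\varphi_v(0)\Big),&v\text{ split},
\end{cases}
\]
where $n$ is any sufficiently large integer. Note that $c_\iota=0$ at good places.

By \eqref{eq:e} and \eqref{eq:equiv}, the series $Z_\iota$ depends only on $\iota|_L$. A given $\alpha\neq0$ is represented by $V_\iota$ for at most one $v$, so the following definition makes sense.

\begin{definition}
We set $\widehat Z=(Z_\iota)_\iota$, and let $\widehat Z(\alpha,y)\in\Pichat(\calM)$ be the class of its coefficient of $q^\alpha$.
\end{definition}

Changing $e$ changes the constant term by a principal divisor. Thus $\widehat Z(0,y)$ is a metrized power of the tangent line at $P$.

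If $\iota$ lies above an infinite place $v$, then
\begin{equation}\label{eq:theta}
\bar\partial Z_\iota=\theta_\iota\,\frac{d\bar\tau_v}{2iy_v},\qquad
\theta_\iota=\sum_{x\in V_\iota}\varphi(x)\,e^{-4\pi|Q(x)|_vy_v}\,q^{Q(x)}.
\end{equation}
The theta series $\theta_\iota$ is antiholomorphic in $\tau_v$ and holomorphic in the other variables. The function $y_v\theta_\iota$ has weight $-1$ at $v$ and weight $1$ elsewhere.

\subsection{The section $\Phi^*(s)$}

Let $\eta$ be the quadratic character of $E/F$. We work with the principal series $I(s,\eta)$ of $\SL_2(\bbA_F)$, whose sections transform by $\eta(a)|a|^{s+1}$. Otherwise we follow \cite[\S2.3]{San}. We write $\Phi(f)$ for the standard section attached to a Schwartz function $f$, and $W_{\alpha,v}(s,\Phi)$ for the local Whittaker function. The latter is evaluated at $1$ if $v$ is finite, and at the element corresponding to $\tau_v$ if $v$ is infinite.

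We use the following standard formulas \cite[Chs.~2, 6]{YZZ}. Let $v$ be finite and non-split, and let $f$ be a Schwartz function on $\calV_v'$. Then $W_{\alpha,v}(0,\Phi(f))$ is a non-zero constant $\kappa_v$ times the average of $f$ over the vectors of norm $\alpha$, and is zero if there are none. The same holds for $\calV_v$, with another constant. If $v$ is good and $\Phi_v^*=\Phi(\varphi_v)$, then
\begin{equation}\label{eq:whittaker}
W'_{\alpha,v}(0,\Phi_v^*)=-\tfrac12\kappa_v\,g_v(\alpha)\qquad\text{for all }\alpha\neq0\text{ represented by }\calV'_v.
\end{equation}
At an infinite place, let $\Phi_v^*$ and $\Phi_v^-$ be the sections attached to the Gaussians on $\calV_v$ and $\calV'_v$. Then
\begin{equation}\label{eq:whittakerarch}
W'_{\alpha,v}(0,\Phi_v^*)=-\tfrac12\,g_v(\alpha)\,e^{4\pi|\alpha|_vy_v}\,W_{\alpha,v}(0,\Phi_v^-)\qquad(\alpha<0).
\end{equation}

\begin{lemma}
For every finite non-split $v$, there is a Schwartz function $f$ on $\calV'_v$ such that $\Phi_v^*=\Phi(\varphi_v)+s\Phi(f)$ satisfies \eqref{eq:whittaker}.
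\end{lemma}

\begin{proof}
For a standard section $\Phi$ and large $|b|_v$, the integrand defining $W_{\alpha,v}$ is a fixed multiple of $\Phi(1)\eta_v(b)|b|_v^{-1-s}$ times the additive character. So for small $\alpha$,
\[
W_{\alpha,v}(s,\Phi)=a_\Phi(s)+\Phi(1)\,c(s)\,\eta_v(\alpha)|\alpha|_v^s.
\]
Here $c$ is independent of $\Phi$, and $a_\Phi$ and $c$ are holomorphic at $0$ because $\eta_v\neq1$. Applying this to a section coming from $\calV'_v$, on both norm classes, gives $c(0)\eta_v(\alpha)=\kappa_v/2$ when $\calV'_v$ represents $\alpha$.

It follows that $W'_{\alpha,v}(0,\Phi(\varphi_v))+\frac12\kappa_vg_v(\alpha)$ is constant for small such $\alpha$. It is also locally constant, and vanishes for large $\alpha$. So it defines a Schwartz function on $\calV'_v$, which we take to be $-\kappa_vf$.
\end{proof}

We take $f=0$ at good places and $\Phi_v^*=\Phi(\varphi_v)$ at split places, and set $\Phi^*=\otimes\Phi_v^*$.

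\begin{proposition}\label{prop:nonzero}
The identity \eqref{eq:degree} holds for $\alpha\ne0$.
\end{proposition}

\begin{proof}
The number of places where $\calV$ does not represent $\alpha$ is odd. If it exceeds one, both sides vanish. Suppose $v$ is the only such place. By \eqref{eq:equiv} and Hilbert's Theorem 90, averaging over $\calM(\bbC_v)$ amounts to integrating over $E^1\backslash\bbA_E^1$.

Consider the Schwartz function on the coherent space $V_\iota$ given by $\varphi$ and the Gaussians away from $v$. At $v$, take any function equal to $g_v(\alpha)$ on the vectors of norm $\alpha$ if $v$ is finite, and $g_v(\alpha)e^{4\pi|\alpha|_vy_v}$ times the Gaussian if $v$ is infinite. The $\alpha$th term of its theta integral is $\deghat\widehat Z(\alpha,y)q^\alpha/\#\calM(\bbC)$. By the Siegel--Weil formula \cite{Ich}, this is half the $\alpha$th term of the corresponding Eisenstein series at $s=0$. Factor that term into Whittaker functions and apply \eqref{eq:whittaker} or \eqref{eq:whittakerarch}. The result is $-E'_\alpha(\tau,0,\Phi^*)$.
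\end{proof}

\subsection{Hecke correspondences and N\'eron symbols}\label{sec:neron}

Fix an admissible $\psi$, and put $\Psi=\psi\otimes\varphi$. In this subsection and the next, all levels $N$ are divisible only by primes below $S$.

Choose $U=\prod U_v$ under which $\Psi$ is bi-invariant, as follows. Take $U_v=\GL_2(\calO_v)$ outside $S$, the group in \eqref{eq:cosets} at non-split $v\in S$, and a deep principal congruence subgroup at split $v\in S$. Then $K$ normalizes $U$. Let $X^\circ$ be the geometric component of $X$ containing $P$, and put $C=X^\circ/U^1$.

By Chevalley's theorem \cite{Che}, we may shrink $U$ away from any given place, without changing $U^1$, so that
\begin{equation}\label{eq:chev}
\text{each element of $F^\times\cap\nr U$ is the square of an element of $F^\times$ in the original $U$.}
\end{equation}
We do this when working at that place. The curve $C$ is then a component of $X_U$.

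For totally positive $m\in F$, define a correspondence on $C$ by
\[
T_m(\Psi)\colon z\longmapsto\sum_{b\in\bbB_f(m)/U^1}\Psi(b)\,[zb].
\]
Put $T_m=0$ for other $m$. The isometry $a+x\mapsto-a+x$ preserves the invariant measure on each local quadric $\nr=m$. Since $\psi_{v_0}$ and $\psi_{v_1}$ are odd, we get
\begin{equation}\label{eq:degzero}
\sum_{b\in\bbB_{v_i}(m)/U_{v_i}^1}\Psi_{v_i}(b)=0\qquad(i=0,1,\ m\in F_{v_i}^\times).
\end{equation}
In particular $T_m(\Psi)$ has degree zero.

Let $\iota$ lie above an infinite place $v$. By strong approximation, $C(\bbC)=\Gamma_U\backslash\bbH$ with $\Gamma_U=B^1\cap U^1$ acting freely, and
\[
T_m(\Psi)z=\sum_{\beta\in B(m)/\Gamma_U}\Psi(\beta)[\beta^{-1}z].
\]
For $z_i=h_iz_0$ with $h_i\in B_v^1$, put $R(\beta,z_1,z_2)=|Q(x)|_v$, where $h_1^{-1}\beta h_2=a+x$. For $m\neq0$, Kudla's Green function on $C\times C$ is
\[
\xi_m(z_1,z_2)=\sum_{\beta\in B(m)}\Psi(\beta)\,E_1\big(4\pi y_vR(\beta,z_1,z_2)\big).
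\]
It satisfies
\begin{equation}\label{eq:green}
dd^c\xi_m+\delta_{T_m(\Psi)}=\omega_m,
\end{equation}
where $\Theta=\sum_m\omega_mq^m$ is the Kudla--Millson theta series. This is a smooth closed form on $C\times C$ which has weight two in $\tau$; see \cite{KM}, \cite[\S4]{Ku} and \cite{GS}. Hence the cohomology classes of the $T_m(\Psi)$ are the coefficients of a holomorphic modular form of weight two. The same holds for any Schwartz function on $\bbB_f$ vanishing at $0$.

Now let $\iota$ be arbitrary. Let $\omega$ be a rational differential on $C$ whose divisor avoids $P$, and put $\delta=\deg\dv\omega>0$. Let $\nu$ be a N\'eron function on $C(\bbC_v)$ for the divisor $P-\delta^{-1}\dv\omega$ \cite{Gr2}. It is harmonic away from this divisor (in the sense of \cite{Th} if $v$ is finite), and behaves like $-\log|\zeta|_\iota$ at $P$. We regularize by setting $\nu(P)=\lim_{z\to P}(\nu(z)+\log|\zeta(z)|_\iota)$, and we regularize other logarithmic singularities at $P$ in the same way.

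For a non-zero tangent vector $e'$ at a point $z$, put
\[
\calG(e')=\nu(z)-\delta^{-1}\log|\omega(e')|_\iota .
\]
Changing $\omega$ changes $\calG$ by a constant, so $\calG$ is also defined above $\dv\omega$. By \eqref{eq:degzero}, the $q$-series
\[
G_\iota=\sum_{m\gg0}G_{\iota,m}q^m,\qquad G_{\iota,m}=\sum_{b\in\bbB_f(m)/U^1}\Psi(b)\,\calG(eb),
\]
is independent of this constant. It depends only on $\iota|_L$. Indeed, by \eqref{eq:e}, replacing $\iota$ by $\iota\sigma$ with $\sigma$ fixing $L$ replaces $b$ by $t_\sigma bt_\sigma^{-1}$, and this preserves $\Psi$.

\begin{proposition}\label{prop:algebraic}
There are a level $N$ and a $q$-series $u$ with coefficients in $L^\times$ such that $w_LG_\iota+\log|u|_\iota\in M_2(N)$ for every $\iota$.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposing $\Psi$.}
Let $\mathcal S=C_c^\infty(\GL_2(F_{v_0}),\bbZ)$. Let $\mathcal I\subset\mathcal S$ consist of the functions with integral zero on every fibre of the determinant, so that $\Psi_{v_0}\in\mathcal I$. Let $\mathfrak a$ be the augmentation ideal of $\bbZ[\SL_2(F_{v_0})]$, which acts on both sides by translation.

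Write a function in $\mathcal I$ as a combination of cosets of a small open subgroup. Cosets with the same set of determinants are translates of each other under $\SL_2(F_{v_0})$, and their coefficients sum to zero. Hence $\mathcal I=\mathfrak a\mathcal S=\mathcal S\mathfrak a$. Since $\SL_2(F_{v_0})$ is perfect, $\mathfrak a=\mathfrak a^2$, and so $\mathcal I=\mathcal I\mathfrak a$. We can therefore write
\[
\Psi=\sum_i(\Psi_i-\Psi_ib_i),\qquad\Psi_i=\sum_j(\Psi_{ij}-b_{ij}\Psi_{ij}).
\]
Here $b_i,b_{ij}\in\SL_2(F_{v_0})$, and each function is the product of $\Psi^{v_0}$ and an element of $\mathcal S$. Shrink $U_{v_0}$ so that all these functions are bi-invariant, and let $N$ be a common level of their theta series.

\emph{Step 2: rational functions.}
Call a finitely supported integer vector $\lambda=(\lambda_m)$ a \emph{relation} if, as a functional on Fourier coefficients, it kills $M_2(N)$. Put $T_\lambda=\sum\lambda_mT_m$. By \eqref{eq:green}, the correspondence $T_\lambda(\Psi_{ij})$ is cohomologically trivial, so it acts as zero on the Jacobian of $C$. Therefore
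\[
T_\lambda(\Psi_i)P=\sum_jT_\lambda(\Psi_{ij})\big([P]-[Pb_{ij}]\big)
\]
is the divisor of a rational function $f_i$ defined over $E^\ab$. The same argument applies to $\Psi_ib_i$, and hence to $\Psi$.

Let $\Psi'$ be one of $\Psi$, $\Psi_i$, $\Psi_ib_i$, and put $n_b=\lambda_{\nr b}\Psi'(b)$. Choose $\omega$ with divisor away from $P$ and the finitely many points $Pb$ involved. There is a unique $f_{\Psi'}\in\overline F(C)^\times\otimes\bbQ$ with
\[
\dv f_{\Psi'}=\sum_bn_b[Pb],\qquad f_{\Psi'}(\dv\omega)=\prod_b\omega(eb)^{n_b}.
\]
It is independent of $\omega$ by Weil reciprocity. It is independent of $U$, since passing to a cover raises both sides of the second equation to the degree of the cover. Being canonical on $X^\circ$, it is multiplicative in $\Psi'$ and satisfies $f_{\Psi_ib_i}(z)=f_{\Psi_i}(zb_i^{-1})$.

Write $f^*(e')$ for the leading coefficient of $f$ in a parameter dual to $e'$. The normalizing constants cancel in
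\[
u_\lambda:=f_\Psi^*(e)=\prod_if_i^*(e)/f_i^*(eb_i^{-1}).
\]
So $u_\lambda\in\overline F^\times\otimes\bbQ$ is represented by an element of $(E^\ab)^\times$. The reciprocity law for N\'eron symbols, which persists under regularization \cite{Gr2}, reads
\[
\nu(\dv f)=-\log|f^*(e)|_\iota+\delta^{-1}\log|f(\dv\omega)|_\iota .
\]
Taking $f=f_\Psi$, we obtain
\begin{equation}\label{eq:relation}
\lambda(G_\iota)=-\log|u_\lambda|_\iota\qquad\text{for every }\iota .
\end{equation}

\emph{Step 3: descent.}
Let $L'/L$ be a finite abelian extension containing $u_\lambda$. By \eqref{eq:relation}, all absolute values of $z(\sigma)=\sigma u_\lambda/u_\lambda$ equal one for $\sigma\in\Gal(L'/L)$. So $z$ is a cocycle with values in the cyclic group $\mu(L')$.

In additive notation, commutativity gives $(\sigma'-1)z(\sigma)=(\sigma-1)z(\sigma')$. The class of $z$ is thus killed by every $\sigma'-1$. These elements generate the ideal $(w_L)$ of $\mathrm{End}\,\mu(L')$, because their common kernel is $\mu(L)$. Hence $u_\lambda^{w_L}\in L^\times\mu(L')$.

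We now have a homomorphism $\lambda\mapsto u_\lambda^{w_L}$ from the relations to $L^\times/\mu(L)$. Since $M_2(N)$ has an integral basis, the group of all finitely supported vectors modulo relations is free of finite rank. So the homomorphism extends to all vectors. Let $u_m$ represent its value on the $m$th basis vector. By \eqref{eq:relation}, every relation kills $w_LG_\iota+\log|u|_\iota$, so this series lies in $M_2(N)$.
\end{proof}

\subsection{The local comparison}

Put
\[
A_\iota=\varphi(0)\sum_{a\in E^\times}\psi(a)\log|a|_\iota\,q^{\Nm a}.
\]
The coefficients of the family $(A_\iota)$ are principal divisors.

\begin{proposition}\label{prop:local}
For every $\iota$, the series $G_\iota-\vartheta Z_\iota+A_\iota$ converges to a function of weight two. It is zero if $\iota$ lies above a split place or a finite place outside $S$.
\end{proposition}

\begin{proof}
Throughout, we write $\beta\in B$ as $a+x$ with $a\in E$ and $x\in V_\iota$.

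\medskip\noindent\emph{Infinite places.}
Put $f(z)=\calG(e')+\delta^{-1}\log\|e'\|$, where $e'$ is any non-zero tangent vector at $z$ and $\|\cdot\|$ is the square of the hyperbolic norm. This norm is Hecke invariant, so $G_{\iota,m}=f(T_m(\Psi)P)$. Moreover $dd^cf+\delta_P=\mu$, where $\mu$ is the hyperbolic probability measure.

Unfolding shows that $\int_C\xi_m(P,\cdot)\,\mu$ is $\sum_{\beta\in B(m)/\Gamma_U}\Psi(\beta)$ times an integral depending only on $m$ and $y_v$. It is therefore zero by \eqref{eq:degzero}. Green's formula and \eqref{eq:green} now give
\[
\int_{P\times C}f\,\omega_m=G_{\iota,m}-\xi_m(P,P).
\]
If $P$ occurs in $T_m(\Psi)P$ with multiplicity $n$, one obtains this by applying Green's formula to $\xi_m(P,\cdot)-nf$.

The terms of $\xi_m(P,P)$ with $x\neq0$ are $\psi(a)\varphi(x)g_v(Q(x))$. We have $E_1(s)=-\gamma_{\mathrm{Euler}}-\log s+O(s)$. Together with \eqref{eq:norm}, this shows that a term with $x=0$ has regularized value $\psi(a)(c_\iota-\varphi(0)\log|a|_\iota)$. Hence
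\[
G_\iota-\vartheta Z_\iota+A_\iota=\int_{P\times C}f\,\Theta,
\]
which has weight two.

\medskip\noindent\emph{Split places.}
Use Section \ref{sec:local}(c), and put $f(z)=\calG(e')+\delta^{-1}\log\|e'\|_\iota$. Let $\zeta_n$ be a coordinate on the formal module $D$. Let $f_D$ equal $-\log|\zeta_n|_\iota$ on $D$ and zero elsewhere. Then $f-f_D$ is harmonic on each ordinary disc. It is therefore constant there, equal to the value of $f$ at the boundary point, which is determined by the Igusa component.

For fixed $m$, it follows that $\calG(eb)-f_D(Pb)$ depends only on $b_v$. Applying \eqref{eq:degzero} at a place $v_i\neq v$ gives $G_{\iota,m}=\sum_b\Psi(b)f_D(Pb)$.

We have $Pb\in D$ exactly when $b\in E^\times(1+\ell)U$. By \eqref{eq:chev}, such classes in $\bbB_f(m)/U^1$ are represented by $a(1+x)$, with $a\in E$, $\Nm a=m$ and $x\in\ell/\varpi^n\calO_v$. The pair $(a,x)$ is unique, since the ratio of two choices of $a$ is a root of unity lying in $U^v$. Thus
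\[
G_{\iota,m}=\varphi^v(0)\sum_{\Nm a=m}\psi(a)\sum_x\varphi_v(ax)\,f_D(P(1+x)).
\]
There are $(q_v-1)q_v^{c-1}$ torsion points of exact order $\varpi^c$, and $f_D=\log q_v/((q_v-1)q_v^{c-1})$ at each. Also $f_D(P)=-n\log q_v-\log\|e\|_\iota$. So the inner sum is
\[
\log q_v\Big(\int_{|x|_v>q_v^{-n}}\varphi_v(ax)\,d^\times x-n\varphi_v(0)\Big)-\varphi_v(0)\log\|e\|_\iota .
\]
Since $a$ acts on $\ell$ by $\iota(a)$, a change of variables shows that $\varphi^v(0)$ times this expression is $c_\iota-\varphi(0)\log|a|_\iota$. Hence $G_\iota=\vartheta Z_\iota-A_\iota$.

\medskip\noindent\emph{Inert places outside $S$.}
Define $f$ using the norm given by the smooth model. Up to a constant, $f$ equals $-\log|\zeta|_\iota$ on the residue disc of $P$ and zero elsewhere. The norm of $eb$ depends only on $b_v$. By \eqref{eq:degzero}, \eqref{eq:chev} and the uniformization,
\[
G_{\iota,m}=2\log q_v\sum_{\beta\in B(m)}\Psi^v(\beta)\sum_{b_v}\ord\zeta(\beta^{-1}z_0b_v).
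\]
Here $b_v$ runs over the integral matrices of determinant $m$ modulo $\SL_2(\calO_v)$, and $\ord\zeta(z_0)$ is read as $0$.

Put $n=\ord m$; we may assume $n\geq0$. For each $c\equiv n\pmod2$ with $0<c\leq n$, exactly $(q_v+1)q_v^{c-1}$ of the points are quasi-canonical of level $c$. By Section \ref{sec:local}(b), they contribute $1$ in total. If $n$ is even there is one further point, which contributes $\frac12(\ord Q(x)-n+1)$ when $x\neq0$. If $n$ is odd, then $\ord Q(x)=n$.

So the inner sum is $\frac12(\ord Q(x)+1)$ if $x\ne0$, and $n/2$ if $x=0$. Multiplied by $2\log q_v$, these are $g_v(Q(x))$ and $-\log|a|_\iota$. Again $G_\iota=\vartheta Z_\iota-A_\iota$.

\medskip\noindent\emph{Non-split places in $S$.}
Only $m\in r^2\Nm J$ contribute to $G_\iota$. For such $m$, choose $r_m\in rJ$ of norm $m$, and choose $\beta_m\in B(m)$. For a function $f$ on the compact space $B^1\backslash B^1(\bbA_{F,f})/J^1U^{v,1}$, put
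\[
\Sigma_m(f)=\sum_{b\in\bbB_f^v(m)/U^{v,1}}\Psi^v(b)\,f\big(\beta_m^{-1}(r_m,b)\big).
\]
Extend $\calG$ by zero to the other components of $X_U$. For $x'\in\Lambda_1/\Lambda_0$, put
\[
f_{x'}(h)=\calG\big([h_v\,e\,(1+x'/r),\,h^v]\big).
\]
For $t\in E_v^\times$, the period map shows that $te$ and $et$ differ by $(t/\bar t)^{\pm1}$, which has absolute value one. With \eqref{eq:cosets}, this shows that $f_{x'}$ is $J^1$-invariant and that
\[
G_{\iota,m}=\sum_{x'}\varphi_v(x')\,\Sigma_m(f_{x'}).
\]

Suppose that $f(h)=\sum_{\gamma\in B^1}\rho(\gamma h)$, where $\rho=\rho_v\otimes1_{h_0U^{v,1}}$ and $\rho_v$ is a compactly supported function on $B_v^1/J^1$. Unfolding gives
\begin{equation}\label{eq:unfold}
\Sigma_m(f)=\sum_{\beta\in B(m)}\Psi^v(\beta h_0)\,\rho_v(\beta^{-1}r_m).
\end{equation}
If $\rho_v$ is locally constant, then $\beta\mapsto\rho_v(\beta^{-1}r_{\nr\beta})$, extended by zero, is a Schwartz function on $B_v$. In that case $\sum\Sigma_m(f)q^m$ is a theta series of the totally definite space $B$, and so has weight two. Every locally constant $f$ is a finite sum of functions of this kind. It therefore suffices to find the singularities of the $f_{x'}$.

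These occur only where the base point is $P$. There we have $\gamma h^v\in U^v$ and $\gamma h_vz_0(1+x'/r)=z_0$ for some $\gamma\in B^\times$. Applying $\pi$ gives $t=\gamma h_v\in E_v^\times$. Then $t(1+x'/r)\in U_v$, so $t\in J$ and $x'\in\Lambda_0$. By \eqref{eq:chev}, we get $h\in B^1J^1U^{v,1}$.

Let $\Lambda\subset V_\iota\otimes F_v$ be a small $\calO_{E,v}$-lattice. Define $\rho_v$ on $B_v^1$ by
\[
\rho_v(t+x)=-\log|Q(x)|_v+\log\|e\|_\iota\qquad(t\in J,\ 0\ne x\in\Lambda),
\]
and by zero elsewhere. Take $h_0=1$. By \eqref{eq:norm} and our regularization, the function $f_0-\sum_\gamma\rho(\gamma\,\cdot)$ is locally constant. So \eqref{eq:unfold} shows that, up to a modular form, $G_\iota$ equals
\[
\sum_{a\in E}\ \sum_{0\neq x\in V_\iota}\psi(a)\varphi^v(x)\,k(x)\,q^{\Nm a+Q(x)},
\]
where
\[
k(x)=\varphi_v(0)1_{r\Lambda}(x)\big(-\log|Q(x)|_v+\log\|e\|_\iota+\log|r|_\iota\big).
\]
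The function $g_v(Q(x))-k(x)$ extends to a Schwartz function $k'$ with $\varphi^v(0)k'(0)=c_\iota-\varphi(0)\log|r|_\iota$. On the support of $\psi$ we have $|a|_\iota=|r|_\iota$. Adding the theta series of $\psi\otimes\varphi^v\otimes k'$ therefore gives $\vartheta Z_\iota-A_\iota$, as required.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Combine Propositions \ref{prop:algebraic} and \ref{prop:local}, and absorb the principal series $w_LA_\iota$ into $u$. We obtain a $q$-series $u^\vartheta$ with coefficients in $L^\times$ such that each
\[
F_\iota^\vartheta=w_L\vartheta Z_\iota+\log|u^\vartheta|_\iota
\]
has weight two. Only finitely many of the functions in Proposition \ref{prop:local} are non-zero, so there is a common level $N$, divisible only by primes below $S$. At finite places $F^\vartheta_\iota$ lies in $M_2(N)$, so it is determined by a fixed finite set of coefficients. These vanish for almost all $\iota$.
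\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Proposition \ref{prop:nonzero}, the series
\[
\Delta(\tau)=\sum_\iota Z_\iota+\#\calM(\bbC)\,E'(\tau,0,\Phi^*)
\]
reduces to its constant term, which is an affine function of the $\log y_v$. The product formula gives $w_L\vartheta\sum Z_\iota=\sum F_\iota^\vartheta$. So $\Delta$ has weight one for some $\Gamma(N)$.

Take $\gamma\in\Gamma(N)$ with lower left entry non-zero, and let the real part of one variable tend to infinity with $y$ fixed. Then $\Delta(\gamma\tau)$ grows at most logarithmically, while the automorphy factor grows linearly. Hence $\Delta=0$.
\end{proof}

For the remaining statements we need an analytic lemma. The obstruction in it is the class of $\bar\partial Z_\iota$ in coherent cohomology; see \cite{Hor} for such weight one classes.

\begin{lemma}\label{lem:dbar}
Let $g\neq0$ be a holomorphic form of weight $k\geq0$, and let $\iota$ lie above an infinite place $v$. The equation $\bar\partial F=g\,\bar\partial Z_\iota$ has a solution $F$ of weight $k+1$ if and only if either $k\geq1$ and $g\theta_\iota$ vanishes at all cusps, or $k=0$ and $\theta_\iota=0$. For any such solution, $F-gZ_\iota$ is a $q$-series.
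\end{lemma}

\begin{proof}
Let $F$ be a solution. Then $F-gZ_\iota$ is holomorphic and periodic. Its coefficients at non-zero exponents that are not totally positive are invariant under a subgroup of finite index in the units. They vanish by Koecher's argument, which proves the last claim.

Since $F\neq\bbQ$ as a field, the non-zero exponents of $\theta_\iota$ have mixed signs. So the constant term $a$ of $g\theta_\iota$ is the product of the two constant terms. The constant term of the solution is $-a\log y_v$ plus a constant, and invariance under units forces $a=0$. The same reasoning applies at every cusp, with $\varphi$ replaced by a translate under the Weil representation. So $g\theta_\iota$ is cuspidal, and the solution has moderate growth.

Let $\mathsf R_v$ and $\mathsf L_v$ be the Maass raising and lowering operators. If $k=0$, then $y_v\theta_\iota$ is a multiple of $\mathsf L_vF$ and is killed by $\mathsf R_v$. Integration by parts shows that its Petersson norm is zero. This proves necessity. Sufficiency is trivial for $k=0$.

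Now let $k\geq1$, and suppose that $g\theta_\iota$ vanishes at all cusps. Let $\mathcal H$ be the space of square-integrable cuspidal functions of weight $k-1$ at $v$ which are holomorphic of weight $k+1$ in the other variables. It contains $y_vg\theta_\iota$. On $\mathcal H$, the operator $\mathsf L_v\mathsf R_v$ agrees with the Laplacian up to a sign and an additive constant, so it has discrete spectrum.

Its kernel is zero. Indeed,
\[
\|\mathsf R_vf\|^2=\|\mathsf L_vf\|^2+(k-1)\|f\|^2,
\]
so an element of the kernel is invariant under $\SL_2(F_v)$. As $\Gamma(N)$ is an irreducible lattice, such an element is constant on the group, and it vanishes by cuspidality. Hence $y_vg\theta_\iota=\mathsf L_v\mathsf R_vf$ for some $f\in\mathcal H$, which is smooth by ellipticity. A multiple of $\mathsf R_vf$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
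For (iii), take $g=1$ and $k=0$. Principal divisors do not affect $\bar\partial$, so the conditions are necessary by Lemma \ref{lem:dbar}.

Suppose they hold. Let $F_\iota$ be a solution from that lemma at each infinite $\iota$, and put $F_\iota=0$ at finite $\iota$. Then $T=(F_\iota-gZ_\iota)_\iota$ is a $q$-series with coefficients in $\mathcal D=\bigoplus_\iota\bbC$. Let $\mathcal P\subset\mathcal D$ be the group of principal divisors, and choose a $\bbQ$-linear projection $p\colon\mathcal D\to\bbQ\mathcal P$. For each admissible $\vartheta$,
\begin{equation}\label{eq:final}
w_L\vartheta T-g\log|u^\vartheta|=\big(w_L\vartheta F_\iota-gF_\iota^\vartheta\big)_\iota .
\end{equation}
The left side is a $q$-series. The right side has weight $k+2$ and finitely many non-zero components. So both sides are a finite sum of holomorphic modular forms with integer coefficients, multiplied by elements of $\mathcal D$.

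Applying $1-p$ to \eqref{eq:final} shows that $\vartheta\,(1-p)T$ is again such a sum, for every admissible $\vartheta$. By Lemma \ref{lem:division}(ii), the components of $(1-p)T$ are modular forms of weight $k+1$ and a common level, almost all zero. Therefore the components of
\[
g\widehat Z+pT=(F_\iota)_\iota-(1-p)T
\]
have weight $k+1$ and a common level, and almost all of them vanish.

It remains to bound the denominators of $pT$. Take $\vartheta$ with leading coefficient $1$, as in Lemma \ref{lem:division}(i). Applying $p$ to \eqref{eq:final} gives an integer $n>0$ such that $n\vartheta\cdot pT$ has coefficients in $\mathcal P$. By induction on the trace of the exponent, so does $n\cdot pT$. Hence $ng\widehat Z$ is modular.
\end{proof}

\section{Examples}

\subsection{Lattices and ideal classes}

Let $\varphi$ be the characteristic function of an $\widehat\calO_E$-lattice, as in \cite{San}. Each $\theta_\iota$ has constant term $1$. So no non-zero multiple of $\widehat Z$ is modular, although its degree is a multiple of the modular form $E'(\tau,0,\Phi^*)$.

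For totally positive $\alpha$, the Green functions of $\widehat Z(\alpha,y)$ are non-negative integer multiples of $\log N(\mathfrak p)$. By \eqref{eq:equiv} they depend only on the place of $L$, so they define an ideal $\mathfrak z(\alpha)\subset\calO_L$. Let $\vartheta$ be admissible, and let $N$ be the level obtained in Theorem \ref{thm:main}(i). Let $\lambda$ be a finitely supported integral functional on Fourier coefficients which kills $M_2(N)$ and $\vartheta$. The theorem then shows that the fractional ideal
\[
\prod_{\alpha\gg0}\mathfrak z(\alpha)^{\,w_L\lambda(\vartheta q^\alpha)}
\]
is principal. The degree formula determines only its norm.

\subsection{Differences of conjugate cycles}

Let $\varphi(x)=\varphi'(x)-\varphi'(t^{-1}xt)$, with $t\in\bbA_{E,f}^\times$. For $\alpha\neq0$, the resulting cycles are differences of Galois conjugates of the cycles attached to $\varphi'$, so both sides of \eqref{eq:degree} vanish.

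Conjugation by $t$ commutes with the Weil representation and fixes the origin. Hence every $\theta_\iota$ is cuspidal. By Theorem \ref{thm:main}, a multiple of $g\widehat Z$ is modular for \emph{every} holomorphic form $g$ of positive parallel weight with integer coefficients. A multiple of $\widehat Z$ itself is modular only when all these cusp forms vanish.

\end{document}
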